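\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[left=1.3in,top=1.25in,right=1.3in,bottom=1.25in]{geometry}

\def\C{\mathbf{C}}
\def\Z{\mathbf{Z}}
\def\N{\mathcal{N}}
\def\ep{\varepsilon}
\def\la{\lambda}
\def\ka{\kappa}
\newcommand{\df}[1]{\textit{\textbf{#1}}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{claim*}{Claim}

\begin{document}
\title{The Erd\H{o}s--K\H{o}v\'ari constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Erd\H{o}s and K\H{o}v\'ari proved in 1956 that the maximum modulus of an entire function agrees, up to a factor of $18$, with a power series whose coefficients are nonnegative. We reduce the factor to $2\ka\approx 2.231$, where $\ka$ is the maximum of an explicit infinite product. This bound holds in every dimension, and it is the best possible for functions of two or more variables. For functions of one variable, we show that the best factor is at least $1+\ka\approx 2.116$.
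\end{abstract}

\maketitle

\section{Introduction}

The growth of an entire function $f$ is usually measured by its maximum modulus $M(r)=\max_{\abs z=r}\abs{f(z)}$. When the Taylor coefficients of $f$ are nonnegative, $M(r)=f(r)$ is itself a power series with nonnegative coefficients. In general it is not. For example, the maximum modulus of $1+2z-z^2$ equals $1+2r-r^2$ for $r\leq \sqrt2-1$, so it is not even convex.

\citet{erdos1956} showed that the discrepancy is always bounded. For every nonzero entire function there is a power series $N$ with nonnegative coefficients such that
\[
\frac16<\frac{M(r)}{N(r)}<3 .
\]
After rescaling $N$, this says that $M\leq N\leq 18M$. They also showed that the factor cannot be brought arbitrarily close to $1$, even for large $r$, but their lower bound exceeds $1$ only slightly. The best factor was left undetermined, and we know of no later improvement of either bound.

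Our main result is stated in terms of the number
\begin{equation}\label{eq:kappa}
\ka=\max_{0<x<1}\;(1+x)\prod_{j=1}^\infty\left(\frac{1+x^{4j}}{1+x^{4j-2}}\right)^2\approx 1.1156 .
\end{equation}
It has three parts. The first is that $18$ can be replaced by $2\ka\approx 2.231$, for entire functions of any number of variables. The second is that $2\ka$ is optimal as soon as there are two variables. The third is that, with one variable, no factor below $1+\ka\approx 2.116$ is possible.

So we determine the constant exactly in every dimension except the first. In one variable, which is the case that Erd\H{o}s and K\H{o}v\'ari considered, we fall short of the exact value: our upper bound exceeds our lower bound by about $5.5$ percent.

The two factors in $2\ka$ have different sources. The factor $\ka$ is the cost of using integer exponents. We prove a sharp three-circles inequality which implies that $M$ is, up to the factor $\ka$, an upper envelope of binomials $\alpha r^n+\beta r^{n+1}$. The factor $2$ is the cost of replacing that envelope by a sum. With two variables, a single function can be made to incur both costs in full.

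\paragraph{\textbf{Related literature:}}
The closest work is \citet{erdos1956}. \citet{clunie1968} study the related problem of finding entire functions with prescribed asymptotic growth. Comparisons of this kind are also used for weighted spaces of holomorphic functions, where the associated weights of \citet{bierstedt1998} are suprema of maximum moduli. \citet{abakumov2015,abakumov2018} characterize the radial weights that are equivalent to the modulus of a holomorphic map, to a maximum modulus, or to a power series with positive coefficients. Their concern is equivalence up to some constant, while ours is the value of the constant.

The exact form of Hadamard's three-circles theorem is due to \citet{teichmuller1939} and \citet{heins1944}; see also the survey by \citet{robinson1944}. Proposition~\ref{prop:annulus} below is their result, and we include a proof only for completeness. What we add is the sharp comparison of their extremal function with linear interpolation, which produces $\ka$.

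Two other devices in the proofs are borrowed. The fixed-point equations in Lemma~\ref{lem:sum} are a weighted form of the equilibrium conditions in the public goods game of \citet{bramoulle2007}. The peak function in the one-variable example is of the kind found in the lemma of \citet{havin1973}.

\section{The Setting}

\subsection{Notational conventions}

The space $\C^d$ carries the Euclidean norm $\norm{\cdot}$. A function is holomorphic on a closed disc or annulus if it is holomorphic on a neighborhood of it. Entire functions are always assumed not to vanish identically.

A \df{positive series} is a function $N(r)=\sum_{k\geq0}c_kr^k$, with all $c_k\geq 0$, that converges for every $r\geq 0$. The set of positive series is denoted by $\N$. A \df{binomial} is a positive series of the form
\[
g(r)=\alpha r^n+\beta r^{n+1},
\]
where $n\geq0$ is an integer, $\alpha,\beta\geq 0$, and $\alpha+\beta>0$. Note that the two exponents are required to be consecutive.

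\subsection{Maximum moduli}

The \df{maximum modulus} of an entire function $f$ on $\C^d$ is
\[
M_f(r)=\max_{\norm z=r}\abs{f(z)}.
\]
It is continuous and non-decreasing on $[0,\infty)$, and positive on $(0,\infty)$.

Let $X\subseteq[0,\infty)$ be a set of radii. We say that $f$ is \df{$C$-approximable on $X$} if there is $N\in\N$ with
\[
M_f(r)\leq N(r)\leq C\,M_f(r)\qquad\text{for all } r\in X.
\]
The \df{Erd\H{o}s--K\H{o}v\'ari constant} $C_d$ is the infimum of the numbers $C$ such that every entire function on $\C^d$ is $C$-approximable on $[0,\infty)$. Since $\N$ is a cone, nothing is lost by placing the whole constant on one side. In this notation, the results of \citet{erdos1956} give $1<C_1\leq 18$.

\section{Main results}

One might hope that a large constant is forced only by a bounded range of radii. To address this, say that $f$ is \df{eventually $C$-approximable} if it is $C$-approximable on $[r_0,\infty)$ for some $r_0$. Our lower bounds apply to this weaker requirement.

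\subsection{The value of the constant}

\begin{theorem}\label{thm:main}
Let $\ka$ be given by~\eqref{eq:kappa}.
\begin{enumerate}
\item\label{it:upper} For every $d\geq1$, every entire function on $\C^d$ is $2\ka$-approximable on $[0,\infty)$.
\item\label{it:several} For every $d\geq 2$, there is an entire function on $\C^d$ that is not eventually $C$-approximable for any $C<2\ka$.
\item\label{it:one} There is an entire function on $\C$ that is not eventually $C$-approximable for any $C<1+\ka$.
\end{enumerate}
In particular, $C_d=2\ka$ for all $d\geq 2$, and $1+\ka\leq C_1\leq 2\ka$.
\end{theorem}

\begin{remark}
Numerically, the maximum in~\eqref{eq:kappa} is attained near $x=0.24$, and $\sqrt{2\ka}\approx1.494$. So the bounds $1/6$ and $3$ of Erd\H{o}s and K\H{o}v\'ari may be replaced by $2/3$ and $3/2$.
\end{remark}

\begin{remark}
The series in Statement~\eqref{it:upper} is not obtained by taking absolute values of the Taylor coefficients of $f$. That choice gives no bounded ratio: there are polynomials of degree $n$ with coefficients $\pm1$ and $M_f(1)=O(\sqrt n)$. Our series is built from the function $M_f$ alone.
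\end{remark}

\section{Binomials and three circles}\label{sec:binomials}

This section explains where $\ka$ comes from. Hadamard's theorem says that if $M_f$ lies below a function $\alpha r^\nu$ at two radii, then it does so at every radius between them. Equivalently, $M_f$ is an upper envelope of such functions. But the exponents $\nu$ are real numbers, so these functions cannot be used as terms of a power series.

The natural substitute for $r^\nu$, when $n\leq \nu\leq n+1$, is a binomial with exponents $n$ and $n+1$. Hadamard's theorem fails for binomials, as the concave example in the Introduction shows. The next result says exactly by how much.

\begin{theorem}\label{thm:three}
Let $f$ be entire on $\C^d$, let $g$ be a binomial, and let $0<s<r<t$. If $M_f(s)\leq g(s)$ and $M_f(t)\leq g(t)$, then
\[
M_f(r)\leq \ka\, g(r).
\]
The constant $\ka$ cannot be reduced, even for polynomials in one variable.
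\end{theorem}

\begin{remark}
Theorem~\ref{thm:three} does not follow from Hadamard's theorem, whatever the constant. The function $\sqrt r$ agrees with the binomial $(1+r)\sqrt t/(1+t)$ at the radii $1/t$ and $t$. At $r=1$ their ratio is $(1+t)/(2\sqrt t)$, which is unbounded in $t$.
\end{remark}

\section{Discussion and conclusion}

\subsection{Other measures of growth}

The proof of Statement~\eqref{it:upper} of Theorem~\ref{thm:main} uses only that $M_f$ is continuous, non-decreasing, positive for $r>0$, and subject to Theorem~\ref{thm:three}. These properties hold for entire functions with values in a Banach space, as one sees by composing with linear functionals of norm one. So the bound $2\ka$ holds for such functions as well. In particular it holds for the $L^p$ means, $1\leq p<\infty$, of an entire function $f$ on $\C$: the mean of $f$ on the circle of radius $\abs z$ is the norm of $\zeta\mapsto f(z\zeta)$ in $L^p$ of the unit circle.

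\subsection{The gap in one variable}

Our example in two variables places copies of the extremal function for Theorem~\ref{thm:three} on adjacent annuli, and multiplies them by very different powers of $z$. On the circle where two annuli meet, a positive series must pay about $\ka$ for each copy. The maximum modulus sees only the larger of the two, because they depend on different variables.

With one variable, the two copies would have to share that circle. Each has constant modulus there, so they cannot be kept on separate arcs. Our one-variable example therefore surrounds a single copy by functions that are concentrated on short arcs, and each of these costs $1$ instead of $\ka$. This suggests that $C_1=1+\ka$, but we have not proved it.

\subsection{Conclusion}

We have found the best factor with which a positive series can follow the maximum modulus of an entire function of several variables, and located it in a short interval for one variable. Determining $C_1$ seems to require an inequality that treats two adjacent annuli together. One may also ask for the best constants for the $L^p$ means.

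\section{Appendix}

\subsection{The extremal function of an annulus}

Fix $0<q<b<1$, and let $A=\{z\in\C:q\leq\abs z\leq 1\}$. Define
\[
T(z)=\prod_{j=0}^\infty(1+q^{2j}z)\prod_{j=1}^\infty(1+q^{2j}/z),
\qquad
H(z)=\frac{b\,T(z/b)}{T(bz)},
\]
and
\[
L(r)=\frac{b-q+(1-b)r}{1-q}.
\]
Thus $L$ is the affine function with $L(q)=b$ and $L(1)=1$. It is a binomial.

\begin{proposition}[Teichm\"uller, Heins]\label{prop:annulus}
The function $H$ is holomorphic on $A$, with $\abs H=b$ on $\abs z=q$ and $\abs H=1$ on $\abs z=1$. If $F$ is holomorphic on $A$, with $\abs F\leq b$ on $\abs z=q$ and $\abs F\leq1$ on $\abs z=1$, then $\abs{F(a)}\leq H(a)$ for all $a\in(q,1)$.
\end{proposition}

\begin{proposition}\label{prop:kappa}
The maximum in~\eqref{eq:kappa} is attained at some $\xi\in(0,1)$, and $\ka>1.11$. For all $q\in(0,1)$ and $a,b\in(q,1)$ we have $H(a)\leq\ka L(a)$. Equality holds when $q=\xi^2$ and $a=b=\xi$.
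\end{proposition}

The proofs of these propositions, and of Theorem~\ref{thm:three}, do not depend on Theorem~\ref{thm:main}.

\subsection{Proof of Theorem~\ref{thm:main}}

We begin with Statement~\eqref{it:upper}. Write $M=M_f$, and let $X\subset(0,\infty)$ be finite and nonempty.

\medskip\noindent\textbf{An envelope of binomials}

We show that for each $r\in X$ there is a binomial $g$ with $g(r)=M(r)$ and $g\leq\ka M$ on $X$. For $\nu=n+\theta$, with $n\geq0$ an integer and $0\leq \theta<1$, let
\[
g_\nu(t)=M(r)\left[(1-\theta)(t/r)^n+\theta\,(t/r)^{n+1}\right].
\]
Then $g_\nu(r)=M(r)$, and $g_\nu(t)$ is continuous in $\nu\in[0,\infty)$. Let $U$ be the set of $\nu$ for which $g_\nu(s)>\ka M(s)$ at some $s\in X$ with $s<r$. Let $V$ be the set of $\nu$ for which $g_\nu(t)>\ka M(t)$ at some $t\in X$ with $t>r$. Both sets are open in $[0,\infty)$.

They are also disjoint. If $\nu$ were in both, there would be $\ka'>\ka$ with $M\leq g_\nu/\ka'$ at the corresponding $s$ and $t$. Theorem~\ref{thm:three} would then give $M(r)\leq(\ka/\ka')M(r)$, which is false.

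Now $0\notin V$, because $M$ is non-decreasing. Large values of $\nu$ are not in $U$, because $g_\nu(s)\to0$ when $s<r$. Since $[0,\infty)$ is connected, some $\nu$ lies in neither set, and this $g_\nu$ is as required.

Choose one such binomial for each $r\in X$, and let $E$ be their pointwise maximum. Then $M\leq E\leq\ka M$ on $X$. By Lemma~\ref{lem:sum} below, there is $N\in\N$ with $E\leq N\leq 2E$ on $X$. So $f$ is $2\ka$-approximable on $X$.

\medskip\noindent\textbf{Passing to all radii}

Take finite sets $X_1\subseteq X_2\subseteq\cdots$ whose union is the set of positive rationals, and let $N_m(r)=\sum_kc_{m,k}r^k$ be the series obtained for $X_m$. For each positive rational $R$ and all large $m$, we have $c_{m,k}\leq 2\ka M(R)R^{-k}$ for every $k$. So along a subsequence, $c_{m,k}$ converges for every $k$ to a limit $c_k\geq 0$ that satisfies the same bounds. It follows that $N(r)=\sum_kc_kr^k$ belongs to $\N$, and that $N_m(r)\to N(r)$ along the subsequence, by dominated convergence. Hence $M\leq N\leq2\ka M$ at every positive rational, and by continuity on $[0,\infty)$. This proves~\eqref{it:upper}.

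\medskip\noindent\textbf{Reducing the lower bounds to polynomials}

Let $\Gamma=2\ka$ if $d\geq 2$, and $\Gamma=1+\ka$ if $d=1$. We shall establish the following.

\begin{claim*}
For every $C\in[1,\Gamma)$ and every integer $J_0$, there are a nonzero polynomial $p$ on $\C^d$, all of whose terms have degree at least $J_0$, and a finite set $X\subset(0,\infty)$, such that $p$ is not $C$-approximable on $X$.
\end{claim*}

Statements~\eqref{it:several} and~\eqref{it:one} follow from the claim. To see this, define polynomials $u_1,u_2,\ldots$ inductively. Let $D\geq 0$ bound the degree of $f_{m-1}=u_1+\cdots+u_{m-1}$, where $f_0=0$. Take $p_m$ and $X_m$ from the claim, with $C=\Gamma-1/m$ and $J_0=D+1$. Put
\[
u_m(z)=R^{D+1/2}p_m(z/R),\qquad Y_m=\{Rr:r\in X_m\}.
\]
As $R\to\infty$, $u_m$ tends to zero uniformly on bounded sets. On $Y_m$, the maximum modulus of $u_m$ is of order $R^{D+1/2}$, while that of $f_{m-1}$ is $O(R^D)$. So we may fix $R$ so large that $Y_m\subset[m,\infty)$, $M_{u_m}(m)\leq2^{-m}$, and
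\[
M_{f_{m-1}}\leq 2^{-m}M_{u_m}\ \text{ on }Y_m,
\qquad
M_{u_m}\leq2^{-m}M_{u_i}\ \text{ on }Y_i\ \text{ for all } i<m.
\]
Then $f=\sum_m u_m$ is entire, and $\abs{M_f/M_{u_m}-1}\leq2^{1-m}$ on $Y_m$. Suppose that $f$ is eventually $C$-approximable. By rescaling the series and its variable, we find that for large $m$ the polynomial $p_m$ is approximable on $X_m$ with constant $C(1+2^{1-m})/(1-2^{1-m})$. This constant must exceed $\Gamma-1/m$, and so $C\geq\Gamma$.

It remains to prove the claim. For the rest of this proof, $\xi$ is as in Proposition~\ref{prop:kappa}, and
\[
q=\xi^2,\qquad b=\xi,\qquad \la=L(\xi)=\frac{2\xi}{1+\xi}.
\]
Thus $H(\xi)=\ka\la$, and $\ka\la\leq 1$ by the maximum principle.

\medskip\noindent\textbf{An inequality for series with nonnegative coefficients}

Let $N(r)=\sum_{k\in\Z}c_kr^k$ have nonnegative coefficients and converge on $[q,1]$. Let $G\geq1$ be an integer, and let $N^0$ be the sum of the terms with $\abs k<G$. Then
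\begin{equation}\label{eq:split}
N(\xi)\leq\frac\la2\left(\frac{N^0(q)}{\xi}+N^0(1)\right)+\xi^G\bigl(N(q)+N(1)\bigr).
\end{equation}
Indeed, $r^k$ is convex on $(0,\infty)$ for every integer $k$, and $\xi=(q+\xi)/(1+\xi)$. So $N^0(\xi)\leq(N^0(q)+\xi N^0(1))/(1+\xi)$, which is the first term. For the remaining exponents, use $\xi^k\leq\xi^G$ when $k\geq G$, and $\xi^k\leq\xi^Gq^k$ when $k\leq-G$.

\medskip\noindent\textbf{The claim for $d\geq2$}

Fix a small $\ep>0$ and an integer $K\geq 2$. By truncating the Laurent series of $H$, and multiplying by a constant slightly below $1$, we obtain a Laurent polynomial $P$ with
\begin{equation}\label{eq:P}
\abs P\leq\xi\ \text{ on }\abs z=q,\qquad \abs P\leq1\ \text{ on }\abs z=1,\qquad \abs{P(\xi)}\geq(\ka-\ep)\la .
\end{equation}
Let $X$ consist of the radii $s_j=q^{-j}$, for $0\leq j\leq K$, and $r_j=\xi s_j$, for $1\leq j\leq K$. So $s_{j-1}<r_j<s_j$. For a large integer $G$, define monomials by
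\[
e_0(z)=1,\qquad e_{j+1}(z)=\xi^{-1}(z/s_j)^{2G}e_j(z),
\]
and let $F_j(z)=e_j(z)P(z/s_j)$ for $1\leq j\leq K$. These are polynomials once $G$ is large. Since $e_{j+1}(s_j)=e_j(s_j)/\xi$, it follows from~\eqref{eq:P} that $F_j$ and $F_{j+1}$, whenever defined, are bounded by $e_j(s_j)$ on $\abs z=s_j$.

As $G\to\infty$, we have $e_i(r_j)=o(e_j(r_j))$ for $i\neq j$, and $e_i(s_j)=o(e_j(s_j))$ for $i\notin\{j,j+1\}$. The factors $P(z/s_i)$ do not depend on $G$. Let $F_{\rm ev}$ and $F_{\rm od}$ be the sums of the $F_j$ over even and odd $j$, and let $M^*$ be the larger of their two maximum moduli. Since $j$ and $j+1$ have opposite parity, for large $G$ we obtain
\[
M^*(s_j)\leq(1+\ep)e_j(s_j),\qquad M^*(r_j)\geq(\ka-2\ep)\la\,e_j(r_j).
\]

Now let
\[
p(z)=z_1^JF_{\rm ev}(z_1)+z_2^JF_{\rm od}(z_2),\qquad J\geq \max\{J_0,1\}.
\]
Restricting to the coordinate axes shows that $M_p(r)\geq r^JM^*(r)$. On the sphere $\norm z=r$, one of $\abs{z_1}$ and $\abs{z_2}$ is at most $r/\sqrt2$, so $M_p(r)\leq(1+2^{-J/2})r^JM^*(r)$. Take $J$ so large that $(1+2^{-J/2})(1+\ep)\leq1+2\ep$.

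Suppose that $N\in\N$ satisfies $M_p\leq N\leq CM_p$ on $X$. Let $\pi_j(r)$ be the fraction of $N(r)$ contributed by the exponents $k$ with $\abs{k-J-2Gj}<G$. These sets of exponents are disjoint, so $\sum_j\pi_j(r)\leq1$. For $1\leq j\leq K$, consider the Laurent series
\[
N_j(r)=\frac{N(s_jr)}{(s_jr)^J\,e_j(s_jr)} .
\]
It satisfies
\[
N_j(\xi)\geq(\ka-2\ep)\la,\qquad N_j(q)\leq \xi C(1+2\ep),\qquad N_j(1)\leq C(1+2\ep).
\]
Since $e_j$ has degree $2Gj$, we also have $N_j^0(q)=\pi_j(s_{j-1})N_j(q)$ and $N_j^0(1)=\pi_j(s_j)N_j(1)$. So~\eqref{eq:split} gives
\[
\ka-2\ep\leq C(1+2\ep)\left[\frac{\pi_j(s_{j-1})+\pi_j(s_j)}2+\frac{2\xi^G}\la\right].
\]
Average these inequalities over $j$. The fractions at each of the $K+1$ radii $s_0,\ldots,s_K$ add up to at most one, and therefore
\[
\ka-2\ep\leq C(1+2\ep)\left[\frac{K+1}{2K}+\frac{2\xi^G}\la\right].
\]
If $C<2\ka$, this fails when $\ep$ is small and $K$ and $G$ are large. The claim follows for $d\geq2$.

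\medskip\noindent\textbf{The claim for $d=1$}

Fix $0<\ep<1/4$. We first find a function $\psi$, holomorphic on the closed unit disc, with
\[
\abs\psi+\abs{1-\psi}\leq1+\ep\ \text{ on }\abs z\leq1,\qquad
\abs\psi\leq\ep\ \text{ on }\abs z\leq\xi,\qquad
\psi(1)\geq1-\ep .
\]
Let $\psi=w/(1+w)$, where $w(z)=\delta\bigl((1+\tau z)/(1-\tau z)\bigr)^\eta$ and $\eta,\delta,\tau\in(0,1)$. Since $\abs{\arg w}\leq\pi\eta/2$, we have $\abs{1+w}\geq(1+\abs w)\cos(\pi\eta/2)$. So the first property holds for small $\eta$. Also $\abs\psi\leq\abs w$, so the second holds for small $\delta$, uniformly in $\tau$. The third then holds for $\tau$ close to $1$.

For a large integer $n$, define
\[
F(z)=H(z)\bigl(1-\psi(z)\bigr)\bigl(1-\psi(q/z)\bigr)+\psi(z)z^n+\xi\,\psi(q/z)(q/z)^n .
\]
There is a closed annulus that contains $A$ in its interior, and does not depend on $n$, on which the first summand, $\psi(z)$ and $\psi(q/z)$ are all holomorphic. Let $B$ be a strict upper bound for their moduli on it. Write $M_F(r)=\max_{\abs z=r}\abs{F(z)}$. Since $(1+\ep)^2+\ep<1+4\ep$, the properties of $H$ and $\psi$ give
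\begin{equation}\label{eq:core}
M_F(1)<1+4\ep,\qquad M_F(q)<\xi(1+4\ep),\qquad M_F(\xi)>\ka\la-4\ep .
\end{equation}

Fix an integer $G$ with $\xi^G\leq\ep$, and a number $S>1$ to be chosen below in terms of $\ep$, $B$ and $C$. For $\sigma\in\{S,S^2\}$ and all large $n$,
\begin{equation}\label{eq:edge}
\begin{aligned}
(1-2\ep)e^\sigma-2B&<M_F(e^{\sigma/n})<3Be^\sigma,\\
\xi(1-2\ep)e^\sigma-2B&<M_F(qe^{-\sigma/n})<3Be^\sigma .
\end{aligned}
\end{equation}
The lower bounds come from evaluating $F$ on the positive axis. Fix such an $n$ with $n\geq SG$, and let $X$ be the set of the seven radii in~\eqref{eq:core} and~\eqref{eq:edge}. All these inequalities are strict, so they persist when $F$ is replaced by a long partial sum of its Laurent series. Make this replacement, and let $p(z)=z^JF(z)$, with $J$ so large that $p$ is a polynomial with no terms of degree below $J_0$.

Suppose that $p$ is $C$-approximable on $X$. Dividing by $r^J$, we obtain a Laurent series $N$ with nonnegative coefficients such that $M_F\leq N\leq CM_F$ on $X$. Write $N=N^-+N^0+N^+$, according to whether $k\leq-G$, $\abs k<G$, or $k\geq G$.

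Since $n\geq SG$, the terms with $k<G$ contribute at most $eN(1)\leq 6C$ at the radius $e^{S/n}$. By~\eqref{eq:edge} and H\"older's inequality,
\begin{align*}
(1-2\ep)e^S-2B-6C&\leq N^+(e^{S/n})\\
&\leq N^+(1)^{1-1/S}\,N^+(e^{S^2/n})^{1/S}\\
&\leq N^+(1)^{1-1/S}(3BC)^{1/S}e^S .
\end{align*}
In the same way, using the radii $q$, $qe^{-S/n}$ and $qe^{-S^2/n}$,
\[
\xi(1-2\ep)e^S-2B-6C\leq N^-(q)^{1-1/S}(3BC)^{1/S}e^S .
\]
We choose $S$ so large that these inequalities force $N^+(1)\geq1-3\ep$ and $N^-(q)\geq\xi(1-3\ep)$. By~\eqref{eq:core}, both $N^0(1)$ and $N^0(q)/\xi$ are then at most $C(1+4\ep)-1+3\ep$. So~\eqref{eq:split} gives
\[
\ka\la-4\ep\leq\la\bigl(C(1+4\ep)-1+3\ep\bigr)+4C\ep .
\]
If $C<1+\ka$, this fails for small $\ep$. This proves the claim, and with it the theorem.

\medskip
It remains to supply the lemma that turned the envelope into a sum.

\begin{lemma}\label{lem:sum}
Let $E$ be the maximum of finitely many binomials, and let $X\subset(0,\infty)$ be finite. Then some nonnegative linear combination $N$ of these binomials satisfies $E\leq N\leq2E$ on $X$.
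\end{lemma}

\begin{proof}
Write $X=\{x_1<\cdots<x_m\}$, and choose from the given binomials an $h_i$ with $h_i(x_i)=E(x_i)$.

The ratio of any two binomials is monotone on $(0,\infty)$. If they use the same pair of exponents, it is a fractional linear function. If they use $\{n,n+1\}$ and $\{n',n'+1\}$ with $n<n'$, then $rg'(r)/g(r)$ is at most $n+1$ for the first and at least $n+1$ for the second. Being analytic, the ratio is either constant or strictly monotone. For $i<j$, the ratio $h_j/h_i$ is at most $1$ at $x_i$ and at least $1$ at $x_j$. So it is non-decreasing.

By Brouwer's theorem there is $w\in[0,1]^m$ with
\[
w_i=\max\Bigl\{0,\;1-\sum_{j\neq i}w_j\frac{h_j(x_i)}{E(x_i)}\Bigr\}\qquad\text{for all }i.
\]
Let $N=\sum_jw_jh_j$. Then $N(x_i)\geq E(x_i)$ for all $i$, with equality when $w_i>0$.

Fix $k$. We show that $\sum_{j\leq k}w_jh_j(x_k)\leq E(x_k)$. This is clear if all the weights involved are zero. Otherwise, let $i\leq k$ be the largest index with $w_i>0$. For $j\leq i$ the ratio $h_j/h_i$ is non-increasing, and so
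\[
\sum_{j\leq k}w_jh_j(x_k)\leq\frac{h_i(x_k)}{h_i(x_i)}\sum_{j\leq i}w_jh_j(x_i)\leq\frac{h_i(x_k)}{E(x_i)}N(x_i)=h_i(x_k)\leq E(x_k).
\]
The same argument, applied to the smallest $i>k$ with $w_i>0$, bounds the sum over $j>k$ by $E(x_k)$. Hence $N(x_k)\leq2E(x_k)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:three}}

Let $g(r)=r^n(\alpha+\beta r)$. Choose a unit vector $z_0$ with $\abs{f(rz_0)}=M_f(r)$, and set
\[
F(\zeta)=\frac{f(t\zeta z_0)}{\zeta^n g(t)},\qquad q=\frac st,\qquad a=\frac rt,\qquad b=\frac{\alpha+\beta s}{\alpha+\beta t}.
\]
Then $q\leq b\leq1$. The function $F$ is holomorphic on $A$, with $\abs F\leq b$ on $\abs\zeta=q$ and $\abs F\leq1$ on $\abs\zeta=1$. Moreover $L(a)=(\alpha+\beta r)/(\alpha+\beta t)$, so the inequality to be proved is $\abs{F(a)}\leq\ka L(a)$.

If $b=1$ or $b=q$, the maximum principle, applied to $F(\zeta)$ or to $F(\zeta)/\zeta$, gives $\abs{F(a)}\leq L(a)$. Otherwise Propositions~\ref{prop:annulus} and~\ref{prop:kappa} give $\abs{F(a)}\leq H(a)\leq\ka L(a)$.

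For sharpness, let $q=\xi^2$ and $b=\xi$, and take $P$ as in~\eqref{eq:P}. For large $n$, the polynomial $f(z)=z^nP(z)$ and the binomial $g(r)=r^nL(r)$ satisfy the hypotheses at $s=q$ and $t=1$, while $M_f(\xi)\geq(\ka-\ep)g(\xi)$.

\subsection{Proof of Proposition~\ref{prop:annulus}}

The function $T$ is holomorphic on $\C\setminus\{0\}$. Its zeros are simple, and they are the points $-q^{2j}$ with $j\in\Z$. Hence $T(bz)$ has no zero in $A$, and $H$ is holomorphic there.

Rearranging the product gives $T(1/z)=T(z)/z$ and $T(q^2/z)=T(z)$. So for real $t\neq0$,
\begin{equation}\label{eq:reflect}
T(tz)=tz\,\overline{T(z/t)}\ \text{ on }\abs z=1,
\qquad
T(tz)=\overline{T(z/t)}\ \text{ on }\abs z=q.
\end{equation}
Taking $t=b$ gives the boundary values of $\abs H$. Next, let
\[
R(z)=\frac{T(z/b)\,T(bz)}{T(-z/a)\,T(-az)} .
\]
By~\eqref{eq:reflect} with $t=b$ and $t=-a$, $R$ is negative on $\abs z=1$ and positive on $\abs z=q$. Both $R$ and $R/H$ are holomorphic on $A$, except for a simple pole at $a$. Let $\gamma$ be the residue of $R(z)/z$ at $a$, and let $\langle\cdot\rangle_r$ denote the mean over $\abs z=r$. By the residue theorem,
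\[
\gamma\,\frac{F(a)}{H(a)}=\Bigl\langle\frac FH R\Bigr\rangle_1-\Bigl\langle\frac FH R\Bigr\rangle_q .
\]
The case $F=H$ shows that $\abs\gamma=\langle\abs R\rangle_1+\langle\abs R\rangle_q>0$. Since $\abs{F/H}\leq1$ on both circles, it follows that $\abs{F(a)}\leq H(a)$.

\subsection{Proof of Proposition~\ref{prop:kappa}}

Let $\varphi(x)$ be the expression maximized in~\eqref{eq:kappa}. Regrouping its factors gives
\[
\varphi(x)=\frac{1+x}{(1+x^2)^2}\prod_{j=1}^\infty\left(\frac{1+x^{4j}}{1+x^{4j+2}}\right)^2 .
\]
Every factor of this product exceeds $1$, and keeping only the first shows that $\varphi(1/4)>1.115$.

Put $\ell=-\log q$, and write $a=\sqrt q\,e^{u+v}$ and $b=\sqrt q\,e^{u-v}$. The conditions $a,b\in(q,1)$ become $\abs u+\abs v<\ell/2$. Let $y=\cosh v$ and $c=\sqrt q\cosh u$, so that $\sqrt q\leq c<(1+q)/2$. Then
\[
L(a)=\frac{a+b-ab-q}{1-q}=\frac{2\sqrt q\,e^u(y-c)}{1-q}.
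\]
Pairing the factors of $T$, we find that $\rho=H(a)/L(a)$ is given by
\begin{equation}\label{eq:rho}
\rho=\frac{1-q}{(1-c/y)\bigl((1-q)^2+4c^2\bigr)}\prod_{j=1}^\infty\frac{(1-q^{2j})^2+4q^{2j}y^2}{(1-q^{2j+1})^2+4q^{2j}c^2}.
\end{equation}
In particular, $\rho=\varphi(\sqrt q)$ when $u=v=0$.

\medskip\noindent\textbf{Reducing to $a=b$}

Fix $q$ and $u$. By~\eqref{eq:rho}, $\log\rho$ is a sum of convex functions of $\log y$. So $\rho$ is bounded by the larger of its values at $v=0$ and at $\abs v=\ell/2-\abs u$. In the second case we may choose the sign of $v$ so that $a=1$ or $a=q$. The identities $T(1/z)=T(z)/z$ and $T(q^2/z)=T(z)$ then give $\rho=1$. It is therefore enough to bound $\rho$ when $v=0$, where
\begin{equation}\label{eq:rhozero}
\rho=\frac{1-q}{(1-c)\bigl((1-q)^2+4c^2\bigr)}\prod_{j=1}^\infty\frac{(1+q^{2j})^2}{(1-q^{2j+1})^2+4q^{2j}c^2}.
\end{equation}
Let $x_0=\sqrt2-1$, so that $1-x_0^2=2x_0$ and $x_0^2<0.172$. There are three cases.

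\medskip\noindent\textbf{The case $c\leq x_0$}

We show that, for fixed $c$, the right side of~\eqref{eq:rhozero} is non-decreasing in $q\in(0,c^2]$. On this range $1-q\geq2c$. Since $m/(m^2+4c^2)$ is non-increasing for $m\geq2c$, the first factor is non-decreasing in $q$.

Each factor of the product has the form $(1+Q)^2/(m+4c^2Q)$, with $Q=q^{2j}$ and $m=(1-q^{2j+1})^2$. This expression is decreasing in $m$. It is non-decreasing in $Q$ whenever $m\geq2c^2$, which holds because $m>0.9$ and $c^2<0.172$. So these factors are also non-decreasing in $q$. Setting $q=c^2$, we conclude that $\rho\leq\varphi(c)$.

\medskip\noindent\textbf{The case $c>x_0$ and $q\leq x_0^2$}

Here $x_0<c<(1+x_0^2)/2=1-x_0$. Since $(1-q)^2+4c^2\geq4c(1-q)$, the first factor in~\eqref{eq:rhozero} is at most
\[
\frac1{4c(1-c)}\leq\frac1{4x_0(1-x_0)}<1.031 .
\]
The product is at most
\[
\prod_{j=1}^\infty\left(\frac{1+q^{2j}}{1-q^{2j+1}}\right)^2\leq\exp\left[\frac{2q^2}{1-q^2}\left(1+\frac q{1-q^3}\right)\right]<1.075 .
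\]
Hence $\rho<1.11$.

\medskip\noindent\textbf{The case $q>x_0^2$}

Since $a=b$, Hadamard's three-circles theorem gives
\[
\log H(a)\leq\frac{\log a}{\log q}\log b=-\frac{(u-\ell/2)^2}{\ell}.
\]
Therefore
\[
\rho\leq\frac{(1-q)\,e^{-u^2/\ell}}{2q^{1/4}(1-\sqrt q\cosh u)} .
\]
The logarithm of the right side is a convex function of $u^2$, because $\cosh u$ is a power series in $u^2$ with positive coefficients. The right side equals $1$ at $\abs u=\ell/2$. At $u=0$ it equals $(1+\sqrt q)/(2q^{1/4})$, which is decreasing in $q$ and less than $1.1$ at $q=x_0^2$. Hence $\rho<1.1$.

\medskip\noindent\textbf{Concluding the proof}

The last case shows that $\varphi<1.1$ on $(x_0,1)$. Moreover $\varphi$ is continuous, tends to $1$ at $0$, and exceeds $1.115$ at $1/4$. So it attains its maximum $\ka>1.11$ at some $\xi\in(0,x_0]$. In each of the three cases $\rho\leq\ka$. Equality holds when $u=v=0$ and $q=\xi^2$, that is, when $a=b=\xi$.

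\end{document}
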